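\documentclass[twocolumn,amsmath,amssymb,floatfix]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title{Detecting and engineering spatial mode entanglement of
interacting bosons at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that interactions keep the spatial modes of a continuous Bose
gas entangled at every temperature, even if the particle number
fluctuates and no superselection rule is assumed. We derive an
interferometric separability inequality which the trapped
one-dimensional gas violates at every point and every temperature.
For any division of space into $M$ regions, the only biseparable
component of a thermal state is the vacuum, so the entanglement is
genuinely $M$-partite. This also holds for Coulomb and Lennard-Jones
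gases in three dimensions. Finally, for $N\geq 2M-2$ harmonically
trapped bosons with any finite contact repulsion, local filters can
turn one copy of the thermal state into any $M$-partite pure state,
with non-zero probability and fidelity arbitrarily close to one. In
particular, a thermal boson pair has infinite Schmidt number between
any two disjoint intervals.
\end{abstract}

\maketitle

\section{Introduction}

A gas of identical atoms can be divided into subsystems by dividing
the space it occupies. Each region has its own Fock space, and
entanglement between these spatial modes is well defined
\cite{Simon,Anders}. Real samples are warm and their atom number
fluctuates. One would therefore like to know how much of this
entanglement survives, how to detect it, and which states can be made
from it.

Goold, Heaney, Busch and Vedral \cite{Goold} showed that, at fixed
particle number, a non-zero element $\epsilon_{ab}$ of the
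single-particle reduced density matrix (SPRDM) between two regions
implies entanglement. For a trapped boson pair they found that this
signal falls quickly with temperature, and that at zero temperature
it is present across every cut of a multi-mode partition. Related
time-of-flight bounds have since been derived and measured in optical
lattices \cite{Cramer}.

Later work points to strong limits on thermal entanglement. Gibbs
states of local spin systems are fully separable above a constant
temperature \cite{BLMT}. In spin chains the Schmidt number is bounded
\cite{BCP}, and distant regions are separable \cite{Scalet}, at every
non-zero temperature. The discretised Bogoliubov model of a
one-dimensional Bose gas also has a separability temperature, set by
the pixel size \cite{Mathe}. Bipartite entanglement does persist at
all temperatures if a charge is fixed or a superselection rule is
imposed \cite{Garratt,Negari}, but the analysis of
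Ref.~\cite{Garratt} suggests that small charge fluctuations destroy
it.

A simple example shows why the continuous gas is different. Take a
product state across the point $x=0$, with vacuum amplitude one and a
smooth one-particle amplitude $\varphi$. For $x<0<y$ its two-particle
amplitude is proportional to $\varphi(x)\varphi(y)$, which has no
cusp as the particles meet. A contact interaction of strength $g$
requires the cusp $(\partial_y-\partial_x)\Psi=g\Psi$ \cite{LL}. The
two conditions are compatible only if $\varphi(0)=0$, and temperature
plays no part in this conflict.

In this paper we obtain three results. The first is a detection
scheme that remains valid for fluctuating particle number and
succeeds at every temperature. The second is the exact weight of
genuine multi-mode entanglement in any thermal state. The third is
that every multipartite pure state can be filtered from a single copy
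of the thermal gas, using operations that conserve the local particle
numbers.

The last two results rest on analytic continuation, in the spirit of
the Reeh--Schlieder theorem \cite{RS} and its non-relativistic
versions \cite{NonRel}. In relativistic field theory such arguments
show that thermal states are distillable \cite{VW}, and filters can
extract Bell and W states from the vacuum \cite{Reznik}. For
interacting bosons, entanglement at fixed local particle numbers was
studied in the ground state in Ref.~\cite{Paraan}. We know of no
earlier proof that a grand-canonical Bose gas is genuinely
multipartite entangled at all temperatures, or that arbitrary pure
states can be filtered from it.

\section{Detection scheme}

Consider bosons on a line with the Hamiltonian
\be\label{H}
\hat H_N=\sum_{k=1}^N\Big[-\tfrac12\partial_k^2+V(x_k)\Big]
+g\sum_{k<l}\delta(x_k-x_l),
\ee
defined by its quadratic form, and let
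$\hat H=\bigoplus_N\hat H_N$. The trap is $V(x)=x^2/2+U(x)$. Here
$U$, which may be zero, is a finite sum of sinusoids plus a
real-analytic function vanishing at infinity. Optical lattices and
Gaussian barriers are thus included. Unless stated otherwise,
$0<g<\infty$. A \emph{thermal state} is
\be\label{thermal}
\hat\rho=\sum_{N\geq0}p_N\,e^{-\beta\hat H_N}/Z_N,
\qquad 0<\beta<\infty,
\ee
with $Z_N=\tr\,e^{-\beta\hat H_N}$ and any probability distribution
$p_N$. This covers the canonical and grand-canonical ensembles.

A \emph{region} is a measurable set with non-empty interior. A state
is separable if it is a trace-norm limit of mixtures of product
states. Every such state is an average of pure product states over a
probability measure \cite{HSW}. We allow these product states to
superpose different particle numbers, which only makes entanglement
harder to prove. In particular, $\epsilon_{ab}\neq0$ is no longer
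sufficient, since it holds for coherent states.

Choose any point as the cut and measure $x$ from it. Fix a smooth
$f\geq0$ with compact support in $(0,1)$ and unit integral, and put
$f_a(x)=f(-x/\ell)/\ell$ and $f_b(x)=f(x/\ell)/\ell$. We use two
unnormalised modes on each side, which sample the field and its
slope:
\be
\hat a_j=\int f_a\,\partial_x^j\hat\psi\,dx,\quad
\hat b_j=\int f_b\,\partial_x^j\hat\psi\,dx,\quad j=0,1.
\ee
Define $\epsilon_{ab}=\langle\hat a_0^\dagger\hat b_0\rangle$,
$\|\hat O\|_\rho=\langle\hat O^\dagger\hat O\rangle^{1/2}$ and
\be
\hat Q=\hat a_0\hat b_1-\hat a_1\hat b_0-g\,\hat a_0\hat b_0 .
\ee
If $\langle\hat N^2\rangle<\infty$ and the reduced state of the
intervals $(-\ell,0)$ and $(0,\ell)$ is separable, then
\begin{align}
g|\epsilon_{ab}|\leq{}&\|\hat Q\|_\rho
+\|\hat a_0\|_\rho\,\|\hat a_1-\hat b_1\|_\rho\nonumber\\
&+\|\hat a_1\|_\rho\,\|\hat a_0-\hat b_0\|_\rho .\label{witness}
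\end{align}
Indeed, a product state has
$|\epsilon_{ab}|=|\langle\hat a_0\rangle\langle\hat b_0\rangle|$ and
\[
g\langle\hat a_0\rangle\langle\hat b_0\rangle=
\langle\hat a_0\rangle\langle\hat b_1-\hat a_1\rangle
+\langle\hat a_1\rangle\langle\hat a_0-\hat b_0\rangle
-\langle\hat Q\rangle .
\]
Since $|\langle\hat O\rangle|\leq\|\hat O\|_\rho$, it obeys
eq.~\eqref{witness}. The Cauchy--Schwarz inequality extends this to
averages.

All terms of eq.~\eqref{witness} except $\|\hat Q\|_\rho$ are given
by the SPRDM. For instance, $\|\hat a_j-\hat b_j\|_\rho^2$ is
proportional to the count at the dark port of a 50:50 beamsplitter.
The remaining term is a number-conserving two-particle correlation of
four modes.

\stmt{Result 1} \emph{Let $\hat\rho$ be any state with
$\langle\hat N^k(1+\hat H^2)\rangle<\infty$ for all $k$, and let
$n(0)$ be its density at the cut. As $\ell\to0$, the left side of
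eq.~\eqref{witness} tends to $g\,n(0)$ and the right side tends to
zero.}

\medskip
Canonical states satisfy the moment condition. So do grand-canonical
states in the interior of the domain of convergence of the partition
function. Their density is positive everywhere, because the ground
state of each $\hat H_N$ is strictly positive. They therefore violate
eq.~\eqref{witness} at every cut and every temperature once $\ell$ is
small enough. For comparison, the Hillery--Zubairy inequality
$|\epsilon_{ab}|\leq\|\hat a_0\hat b_0\|_\rho$ \cite{HZ} is violated
in this limit only if the local pair correlation obeys
$g^{(2)}(0)<1$, whereas $g^{(2)}(0)\to2$ at high temperature
\cite{Kheruntsyan}.

To prove Result 1, take $\Psi$ in the domain of $\hat H_N$. Call a
quantity \emph{controlled} if it is at most a polynomial in $N$ times
$\|\Psi\|+\|\hat H_N\Psi\|$, uniformly in $\ell$. Write
$V_N=\sum_kV(x_k)$.

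(i) The norm $\|\nabla\Psi\|$ is controlled, since $g>0$ and $U$ is
bounded. So is $\|V_N\Psi\|$, and to show this we may set $U=0$. Let
$w=\min(|\mathbf x|^2/2,R)$, so that $|\nabla w|^2\leq2w$. Dropping
the interaction and completing the square in the kinetic term gives
\[
\mathrm{Re}\langle w\Psi|\hat H_N\Psi\rangle\geq
\|w\Psi\|^2-\tfrac14\|\Psi\|^2 .
\]
Hence $\|w\Psi\|\leq\|\hat H_N\Psi\|+\|\Psi\|/2$, and we let
$R\to\infty$.

(ii) We subtract the cusps, as is done for Coulomb wavefunctions
\cite{HO}. Put
\[
S=\frac g2\sum_{k<l}|x_k-x_l|,\qquad
\mathbf F=\nabla\Psi-\Psi\nabla S .
\]
Then $|\partial_kS|\leq gN/2$ and
$\Delta S=2g\sum_{k<l}\delta(x_k-x_l)$. The delta functions cancel in
the distributional identities
\begin{align*}
\nabla\cdot\mathbf F&=2(V_N-\hat H_N)\Psi-\nabla S\cdot\nabla\Psi,\\
\partial_kF_l-\partial_lF_k&=
\partial_kS\,\partial_l\Psi-\partial_lS\,\partial_k\Psi .
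\end{align*}
By Fourier transformation,
\[
\|\nabla\mathbf F\|^2=\|\nabla\cdot\mathbf F\|^2
+\sum_{k<l}\|\partial_kF_l-\partial_lF_k\|^2 .
\]
Thus $\mathbf F$ lies in the Sobolev space
$\mathsf H^1(\mathbb R^N)$, with controlled norm.

(iii) Regard $\Psi$ and $F_1$ as functions of $x_1$ with values in
$L^2(\mathbb R^{N-1})$. By the one-dimensional Sobolev inequality
they are continuous, with controlled supremum. The same holds for
$\partial_1\Psi=F_1+\Psi\partial_1S$, by dominated convergence. Hence
$\hat a_j\Psi$ and $\hat b_j\Psi$ have controlled norms, and both
converge to $\sqrt N\,\partial_1^j\Psi(0,\cdot)$.

(iv) For $x_1<x_2$ we have
\be\label{cusp}
(\partial_2-\partial_1-g)\Psi=F_2-F_1
+g\Psi\sum_{k\geq3}\mathbf 1_{x_1<x_k<x_2}.
\ee
The vector $\hat Q\Psi$ is $\sqrt{N(N-1)}$ times the average of this
function with weight $f_a(x_1)f_b(x_2)$. By Jensen's inequality,
$\|\hat Q\Psi\|$ is at most $N\|f\|_\infty/\ell$ times the $L^2$ norm
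of eq.~\eqref{cusp} on the set $-\ell<x_1<0<x_2<\ell$. Now $F_2-F_1$
is odd under $x_1\leftrightarrow x_2$. Hardy's inequalities in one
and three dimensions therefore show that
\[
\frac{F_2-F_1}{x_2-x_1}\quad\text{and}\quad
\frac{\Psi}{(x_1^2+x_2^2+x_k^2)^{1/2}}
\]
have controlled $L^2$ norms. Each denominator is at most $2\ell$
wherever the corresponding term contributes, which cancels the factor
$1/\ell$. So $\|\hat Q\Psi\|$ is controlled, and it tends to zero
because the integration set shrinks to the empty set.

All expectation values in eq.~\eqref{witness} conserve particle
number, so we may treat $\hat\rho$ as a mixture of such vectors
$\Psi$. The moment condition and dominated convergence complete the
proof.

\medskip
We next quantify the entanglement and extend it to many modes. Divide
space into $M\geq2$ regions. A state is \emph{biseparable} if it is a
mixture of states that are each separable across some division of the
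regions into two blocks. Otherwise it is genuinely $M$-partite
entangled. This demands more than the test of Ref.~\cite{Goold},
which checks every cut in turn. For example, the equal mixture of
$|100\rangle+|010\rangle$ and $|010\rangle+|001\rangle$ shows
interference across every cut but is biseparable.

Following the best separable approximation \cite{LS}, let
$\lambda(\hat\rho)$ be the supremum of all $\lambda$ such that
$\hat\rho\geq\lambda\hat\sigma$ for a biseparable state $\hat\sigma$.
Then $1-\lambda(\hat\rho)$ is the weight of genuine multipartite
entanglement. It cannot increase under local operations and classical
communication, since these preserve biseparability.

\stmt{Result 2} \emph{For every thermal state and every division of
space into $M\geq2$ regions,}
\be\label{weight}
\lambda(\hat\rho)=p_0 .
\ee
\emph{This also holds in dimension $D\geq2$, for a real-analytic trap
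growing at least quadratically and an even pair potential $v$ that is
bounded below, real-analytic away from the origin, and such that
$\nabla v$ is not square integrable near the origin.}

\medskip
For $D\geq2$, $\hat H_N$ is the Friedrichs extension from
non-coincident configurations. Examples are the repulsive Coulomb and
Yukawa potentials and the Lennard-Jones potential in three
dimensions. The proof is a range argument \cite{Range}, based on a
standard smoothing property.

\stmt{Lemma 1} \emph{For $s>0$ and any $N$-boson vector $u$, the
function $e^{-s\hat H_N}u$ is real-analytic wherever no two particles
coincide. If it vanishes on an open set, it is zero.}

\medskip
To see this, put $w(t)=\cosh[t(2\hat H_N)^{1/2}]e^{-s\hat H_N}u$.
Then $\partial_t^2w=2\hat H_Nw$. Away from coincidences this is an
elliptic equation in $(\mathbf x,t)$ with analytic coefficients, so
its solutions are analytic \cite{Hormander}. Now set $t=0$. For
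$D\geq2$ the non-coincident configurations form a connected set. For
$D=1$ the sector $C_N=\{x_1<\dots<x_N\}$ is connected, and it
determines the rest by symmetry.

We now prove Result 2. The vacuum is a product state, so
$\lambda(\hat\rho)\geq p_0$. For the converse, let
$\lambda\hat\sigma\leq\hat\rho$ with $\lambda>0$ and $\hat\sigma$
separable across blocks $A$ and $B$. It suffices to show that
$\hat\sigma$ is the vacuum. Write $\hat\sigma$ as an average of
product vectors $\Psi=\alpha\otimes\gamma$ over a measure $\mu$, and
let subscripts denote particle-number components. For every $N$,
\[
\lambda\int\|e^{\beta\hat H_N/4}\Psi_N\|^2d\mu\leq
\frac{p_N}{Z_N}\tr\,e^{-\beta\hat H_N/2}<\infty .
\]
For almost every $\Psi$, each $\Psi_N$ is therefore in the range of
$e^{-\beta\hat H_N/4}$, and Lemma 1 applies to it.

Suppose that $\Psi_N\neq0$ for some $N\geq1$. Then $\Psi_N$ is
non-zero on each of $A^N$, $B^N$ and $A\times B^{N-1}$. Hence
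$\gamma_0$, $\alpha_0$ and $\alpha_1$ are non-zero. Rescale so that
$\alpha_0=\gamma_0=1$. Then $\varphi=\Psi_1$ is a non-zero analytic
function on all of space, and the product form gives
\be\label{factor}
\Psi_2(x,y)=\varphi(x)\varphi(y)/\sqrt2
\ee
for $x\in A$ and $y\in B$. By analyticity and symmetry,
eq.~\eqref{factor} holds almost everywhere.

For $D=1$ this means that $\Psi_2$ has no cusp. Then $\hat H_2\Psi_2$
contains the uncancelled term $g\varphi(x)^2\delta(x-y)/\sqrt2$,
although $\Psi_2$ is in the domain of $\hat H_2$. For $D\geq2$, the
vector $\hat H_2\Psi_2$ is itself in the domain of $\hat H_2$, and so
in $\mathsf H^1$. It equals $v(x-y)\Psi_2$ plus a smooth function.
Near a point $x=y$ with $\varphi(x)\neq0$, this forces $\nabla v$ to
be square integrable. Both cases are contradictory, so $\Psi$ is the
vacuum and eq.~\eqref{weight} follows.

The interaction is essential. The grand-canonical ideal gas is a
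mixture of coherent states and has $\lambda=1$, while any $g>0$
lowers $\lambda$ to the probability that the trap is empty. At fixed
$N\geq1$, on the other hand, $\alpha_0\gamma_0\neq0$ is already a
contradiction. In that case $\lambda=0$ for all $0\leq g\leq\infty$.

\section{Boson pair model}

We now ask which states can be made from the gas, starting with the
pair of Ref.~\cite{Goold}. Identify the $N$-boson space with
$L^2(C_N)$. Take disjoint bounded open intervals $I_1<\dots<I_N$. In
each $I_k$ choose finitely many mode functions $f_{k,i}\in C_c(I_k)$,
where $C_c$ denotes continuous functions of compact support. The
vector
$f_{\mathbf i}=f_{1,i_1}\otimes\dots\otimes f_{N,i_N}$ describes one
atom in each interval. The operator
$\sum_{\mathbf i}|\mathbf i\rangle\langle f_{\mathbf i}|$ is a
product of local operators, and each factor can be rescaled to a
contraction, that is, to a local filter. If all filters succeed on
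the $N$-particle thermal state, the output is proportional to
\be\label{gram}
G_{\mathbf{ij}}=\langle f_{\mathbf i}|e^{-\beta\hat H_N}
|f_{\mathbf j}\rangle .
\ee
Let $\mathcal G_N$ be the closure of the set of these matrices. In
this section we take $N=2$ and $U=0$, and prove that for every $d$
\be\label{pair}
|\Omega_d\rangle\langle\Omega_d|\in\mathcal G_2,\qquad
|\Omega_d\rangle=\sum_{i=1}^d|ii\rangle .
\ee
We need the following form of the Reeh--Schlieder argument.

\stmt{Lemma 2} \emph{Let $J$ be an open interval and $T$ a linear map
from $C_c(J)$ to a Hilbert space. Suppose that for every vector $u$
there is a real-analytic $\zeta_u$ on $J$ with
$\langle u|Tf\rangle=\int\zeta_uf\,dx$. Then $TC_c(I)$ is dense in
$TC_c(J)$ for every non-empty open interval $I\subset J$.}

\medskip
Indeed, if $u$ is orthogonal to $TC_c(I)$, then $\zeta_u$ vanishes on
$I$ and hence on $J$.

The pair separates in the coordinates $X=(x+y)/\sqrt2$ and
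$r=(y-x)/\sqrt2>0$ \cite{Busch}. The centre of mass is an oscillator
$\hat h$, with heat kernel
\be\label{mehler}
\mathcal M(x,y)=\frac{\exp\big[-\frac\theta2(x^2+y^2)
-\frac{(x-y)^2}{2\sinh\beta}\big]}{\sqrt{2\pi\sinh\beta}},
\ee
where $\theta=\tanh(\beta/2)$. The Gaussian vector
$\phi(X)=e^{-\beta\hat h/2}|X\rangle$ is entire in $X$. It is bounded
for real $X$, since $\|\phi(X)\|^2=\mathcal M(X,X)$.

The real normalised relative eigenfunctions $\chi_n$, $n\geq0$, obey
\[
\chi_n''=(r^2-\eta_n)\chi_n,\qquad\chi_n'(0)=\kappa\chi_n(0),
\]
with $\kappa=g/\sqrt2$ and $\eta_n=2\nu_n+1$. They are proportional
to the parabolic cylinder functions $D_{\nu_n}(\sqrt2r)$. The levels
lie strictly between those for $g=0$ and $g=\infty$, so
\be\label{levels}
2n<\nu_n<2n+1 .
\ee
We extend each $\chi_n$ to an entire function through its
differential equation. For $r<0$ this differs from the physical, even
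extension.

The identity $\eta_n=\|\chi_n'\|^2+\|r\chi_n\|^2+\kappa\chi_n(0)^2$,
with norms taken on $r>0$, gives $\chi_n(0)^2\leq\eta_n/\kappa$.
Gronwall's inequality for $(\sqrt{\eta_n}\chi_n,\chi_n')$ then yields
\be\label{gronwall}
|\chi_n(r)|+|\chi_n'(r)|\leq Ce^{C\sqrt{\eta_n}}
\ee
on any bounded set of complex $r$, with $C$ independent of $n$. Hence
\[
\Gamma(r)=\sum_ne^{-\beta\eta_n/4}\chi_n(r)\,|\chi_n\rangle
\]
is entire, and so is $\Phi(x,y)=\phi(X)\otimes\Gamma(r)$. For
$f\in C_c(I_1)$ and $h\in C_c(I_2)$,
\be\label{smear}
e^{-\beta\hat H_2/2}f\otimes h=\iint f(x)h(y)\Phi(x,y)\,dx\,dy .
\ee

The key fact is that a single relative level dominates $\Gamma(r)$ as
$r\to-\infty$, whatever the temperature. Put
$w_n(s)=s^2e^{-s^2/2}\chi_n(-s)$. Then
\[
w_n''+\Big(2s-\frac4s\Big)w_n'+q_nw_n=0,\quad
q_n=\eta_n-3+\frac6{s^2}.
\]
For $n\geq1$, eq.~\eqref{levels} gives $q_n>2$. For $s\geq\sqrt2$,
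\[
(w_n'^2+q_nw_n^2)'=-2\Big(2s-\frac4s\Big)w_n'^2+q_n'w_n^2\leq0 .
\]
With eq.~\eqref{gronwall} at $r=-\sqrt2$, this bounds $|w_n(s)|$ by
$C'e^{C'\sqrt{\eta_n}}$ for all $s\geq\sqrt2$. The excited levels
together therefore contribute $O(s^{-2}e^{s^2/2})$ to $\Gamma(-s)$.
For the lowest level we use the asymptotic form \cite{DLMF}
\[
D_\nu(-z)\sim\frac{\sqrt{2\pi}}{(-\nu-1)!}\,z^{-\nu-1}e^{z^2/4},
\qquad z\to+\infty,
\]
whose coefficient is non-zero for non-integer $\nu$. Since
$0<\nu_0<1$, there is a constant $c\neq0$ with
\be\label{asym}
\Gamma(-s)=c\,s^{-\nu_0-1}e^{s^2/2}\big[\,|\chi_0\rangle+o(1)\big].
\ee

Now take the points $x_i=it$ and $y_j=-jt$, for integers
$1\leq i,j\leq d$ and real $t>0$, with the local weights
\[
\alpha_i=(\sqrt2\,x_i)^{\nu_0+1}e^{-x_i^2/2},\qquad
\gamma_j=e^{-y_j^2/2}.
\]
At these points $X=(i-j)t/\sqrt2$ and $r=-(i+j)t/\sqrt2$. Using
$X^2+r^2=x_i^2+y_j^2$ and eq.~\eqref{asym}, we find as $t\to\infty$
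\begin{align}
\alpha_i\gamma_j\Phi(x_i,y_j)={}&
c\Big(\frac{2i}{i+j}\Big)^{\nu_0+1}e^{-(i-j)^2t^2/4}\nonumber\\
&\times\phi(X)\otimes\big[\,|\chi_0\rangle+o(1)\big]\nonumber\\
\longrightarrow{}&\;c\,\delta_{ij}\,\phi(0)\otimes|\chi_0\rangle .
\label{limit}
\end{align}

These points lie outside the physical sector, but Lemma 2 with
$J=\mathbb R$ lets us imitate them. Fix a large $t$. Apply the lemma
to the map $f\mapsto(\gamma_j\int f(x)\Phi(x,y_j)dx)_{j=1}^d$, noting
that point values are limits of smeared ones. This replaces each
weighted point $x_i$ by some $f_i\in C_c(I_1)$, with arbitrarily
small error. Then apply it to
$h\mapsto(\iint f_i\,h\,\Phi)_{i=1}^d$, to replace each weighted
point $y_j$ by some $h_j\in C_c(I_2)$. By eqs.~\eqref{smear} and
\eqref{limit}, the vectors $e^{-\beta\hat H_2/2}f_i\otimes h_j$ are
then arbitrarily close to $\delta_{ij}$ times one fixed non-zero
vector. Their Gram matrix is eq.~\eqref{gram}, so rescaling the modes
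proves eq.~\eqref{pair}.

\section{Bi- and multi-mode entanglement results}

The pair is the building block for the general statement, in which
$U$ is again allowed.

\stmt{Result 3} \emph{Take $M\geq2$ disjoint regions of the line and
a thermal state of eq.~\eqref{H} with $p_N>0$ for some $N\geq2M-2$.
Assume that the regions cover the line, or that $p_N=1$. For every
unit vector
$\Xi\in\mathbb C^{d_1}\otimes\dots\otimes\mathbb C^{d_M}$ and every
$\varepsilon>0$, there are local filters which succeed with non-zero
probability and whose output has fidelity above $1-\varepsilon$ with
$\Xi$. Each filter accepts only one value of the local particle
number.}

\medskip
At fixed $N$ the regions may be arbitrarily small and arbitrarily far
apart. Each output can be stored within the accepted number sector,
so no shared phase reference is needed and the entanglement is
accessible under the superselection rule \cite{WV}. The proof has
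three steps.

(i) \emph{The set $\mathcal G_N$ does not depend on the intervals.}
Fix the modes in every interval except $I_k$. Let $J$ be the whole
open gap between $I_{k-1}$ and $I_{k+1}$, which is unbounded if $k=1$
or $k=N$. For $f\in C_c(J)$, let $Tf$ be the finite list of vectors
\[
e^{-\beta\hat H_N/2}\,
f_{1,i_1}\otimes\dots\otimes f\otimes\dots\otimes f_{N,i_N},
\]
with $f$ in position $k$. By Lemma 1, each $\zeta_u$ is a sum of
functions analytic on $C_N$, integrated against the other modes over
a compact set. It is therefore analytic on $J$. Lemma 2 shows that
$I_k$ can be replaced by any other interval in $J$ without changing
$\mathcal G_N$. Such moves connect any two ordered families. First
move $I_1,\dots,I_N$ in turn far to the left, and then move
$I_N,\dots,I_1$ in turn to their new places.

(ii) \emph{Distant clusters factorise.} Split the $N$ particles into
consecutive clusters $c=1,2,\dots$ of sizes $n_c$. We claim that if
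$G^{(c)}\in\mathcal G_{n_c}$ for $U=0$, then
$\bigotimes_cG^{(c)}\in\mathcal G_N$ for the given $U$. Since
$\mathcal G_N$ is closed, we may assume that each $G^{(c)}$ comes
from actual mode functions.

By the Feynman--Kac formula \cite{SV}, the kernel of
$e^{-\beta\hat H_N}$ on $C_N$ is the sum over permutations
\be\label{FK}
\sum_\pi\prod_k\mathcal M(x_k,y_{\pi(k)})\;
\mathbb E\,e^{-\mathcal U-g\sum_{k<l}\Lambda_{kl}} .
\ee
Here $\mathcal U=\sum_k\int_0^\beta U(\omega_k)ds$, and
$\Lambda_{kl}=\int_0^\beta\delta(\omega_k-\omega_l)ds\geq0$ is a
local time. The paths are
\[
\omega_k(s)=\frac{x_k\sinh(\beta-s)+y_{\pi(k)}\sinh s}{\sinh\beta}
+B_k(s),
\]
where the $B_k$ are independent oscillator bridges from $0$ to $0$.

Replace each mode function $f$ of cluster $c$ by $f^R$, where
\[
f^R(x+cR)=e^{\theta[(x+cR)^2-x^2]/2}f(x).
\]
For large $R$ the supports are ordered, so by step (i) the resulting
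matrix $G^R$ belongs to $\mathcal G_N$. The prefactor cancels the
change in the first term of the exponent in eq.~\eqref{mehler}. If
$\pi$ mixes clusters, the second term makes its contribution vanish
as $R\to\infty$, because the expectation in eq.~\eqref{FK} is at most
$e^{N\beta\|U\|_\infty}$.

If $\pi$ preserves the clusters, the second term is unchanged. Every
path of cluster $c$ is then shifted by $cR\,\xi(s)$, where
\[
\xi(s)=\frac{\cosh(s-\beta/2)}{\cosh(\beta/2)}
\geq\frac1{\cosh(\beta/2)} .
\]
Fix a sample of the bridges. Local times within a cluster do not
depend on $R$, and those between clusters vanish for large $R$.
Moreover, $\mathcal U\to0$. This is immediate for the decaying part
of $U$. For the sinusoids it is the Riemann--Lebesgue lemma, with
$\xi$ as the integration variable on each half of $[0,\beta]$.
Dominated convergence gives $G^R\to\bigotimes_cG^{(c)}$, as claimed.

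(iii) \emph{Assembly.} Choose a bounded open interval $J_m$ in each
region, and number the regions so that $J_1<\dots<J_M$. Form $M-1$
pairs, followed by $N-2M+2$ single particles with one mode each. By
eq.~\eqref{pair} and step (ii),
\[
\big(|\Omega_d\rangle\langle\Omega_d|\big)^{\otimes(M-1)}
\in\mathcal G_N .
\]
By step (i), we may place the members of the $m$-th pair in $J_m$ and
$J_{m+1}$, and the single particles in $J_M$. Under either assumption
of Result 3, success of the filters implies that there are no further
atoms, so the output is indeed proportional to eq.~\eqref{gram}.

Successive Schmidt decompositions write any $\Xi$ as a matrix product
state \cite{Vidal}. For large enough $d$ there are thus local
operators $A_m$ with
$\Xi=(A_1\otimes\dots\otimes A_M)\Omega_d^{\otimes(M-1)}$. We absorb
them into the filters. The unnormalised outputs then approach
$|\Xi\rangle\langle\Xi|$, and rescaling the filters to contractions
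changes only the success probability. This proves Result 3.

\medskip
A state of Schmidt number $K$ has fidelity at most $K/d$ with a
maximally entangled state of dimension $d$, and filters cannot raise
$K$ \cite{TH}. Hence a thermal gas of fixed $N\geq2$ has infinite
Schmidt number between any two disjoint intervals. It is also
distillable, and after filtering it violates the
Clauser--Horne--Shimony--Holt inequality almost maximally. The same
holds for the grand-canonical gas across any cut. The spin-system
theorems of Refs.~\cite{BLMT,BCP} therefore do not extend to this
gas, and at fixed $N$ there is no distance beyond which regions
become separable. Infinite dimension is essential here (compare
Ref.~\cite{Kent}). A finite-dimensional state of full rank obeys
$c\leq\hat\rho\leq C$ with $c>0$, so every filtered state keeps a
separable component of weight at least $c/C$.

At fixed $N$, the range $0<g<\infty$ in Result 3 cannot be extended
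to either endpoint. For $g=0$, Wick's theorem writes
$e^{-\beta\hat H_N}$ as a Gaussian mixture of condensates
$\varphi^{\otimes N}$. Each becomes a product state once the local
particle numbers are fixed. For $g=\infty$, the eigenfunctions on
$C_N$ are Slater determinants \cite{Girardeau}. With $n$ atoms to the
left of a cut, the Laplace expansion bounds the Schmidt number by
$\binom Nn$. For the pair with one atom on each side, the Schmidt
number is thus one at $g=0$, at most two at $g=\infty$, and infinite
in between.

These results concern the continuum models exactly as written, and
they do not imply robustness. The weight $\lambda$ is not continuous
in trace norm. Result 1 may need a resolution $\ell$ well below the
thermal wavelength, and we have not shown that $\ell$ can be chosen
uniformly in $N$. There is therefore no conflict with the
finite-resolution threshold of Ref.~\cite{Mathe}. The filters of
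Result 3 rely on analytic continuation, and we give no useful lower
bound on their success probability. Equation~\eqref{witness} is the
part closest to experiment, since it involves only one- and
two-particle correlations of four modes.

\section{Conclusions}

Adding one two-particle correlation to the SPRDM gives a test that
detects the spatial entanglement of an interacting one-dimensional
Bose gas at every temperature, without fixing the particle number.
The entanglement is genuinely multipartite for every division of
space, and its weight is exactly $1-p_0$. In a harmonic trap, with or
without an optical lattice, local filters can convert it into any
$M$-partite pure state to arbitrary accuracy, given at least $2M-2$
atoms. It remains open whether $M$ atoms suffice, and how the best
success probability depends on the fidelity and the temperature.

\end{document}
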